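\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact Lyapunov Conditions and Optimal Decay Laws\\ for Ground-state Stabilization by Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engineered dissipation can steer an open quantum system to the ground states of an observable $V$. Pan, Ugrinovskii and James proved that convergence follows from the inequalities $\G(V)\le0$ for the generator and $\D(V)\ge cV$ for the dissipation functional, and left its speed open. This paper determines what inequalities of this kind imply. For arbitrary continuous bounds $\G(V)\le\beta(V)$ and $\D(V)\ge\varphi(V)$, we find the necessary and sufficient condition for them to guarantee ground-state stability of finite-level systems. It allows $\G(V)$ to have positive eigenvalues. For a three-parameter family containing the earlier conditions, we compute the worst-case mean energy at every time and for every initial energy. In particular, the two inequalities above give $\av V_t\le\|V\|e^{-ct/(4\|V\|)}$ in every dimension, and no smaller bound is valid at any time. Consequences for the preparation time of ground states and for large-scale systems are also derived.
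\end{abstract}

\section{Introduction}

A suitably designed environment drives a quantum system into the ground space of a given observable, whatever the initial state. This is the basis of dissipative state engineering and dissipative quantum computing \cite{Kraus08,Verstraete09}. In such applications the ground states may be unknown and the generator too large to diagonalize. One therefore wants to certify convergence, and to bound the time it takes, by a few operator inequalities.

Building on \cite{Pan14}, Pan, Ugrinovskii and James \cite{PUJ} gave two such certificates for an observable $V$ with ground energy zero. Condition ES asks that $\G(V)\le-cV$, where $\G$ is the Heisenberg generator. Condition DS asks that $\G(V)\le0$ and $\D(V)\ge cV$, where $\D$ is the dissipation functional. Their main theorem states that either condition forces a finite-level system to converge to the ground states. Under Condition DS the proof is by compactness and gives no rate. The speed of convergence, and its behaviour as subsystems are aggregated, are left open in their conclusion.

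Much is known when the whole generator is given. Attractive subspaces are characterized in \cite{TV09}, and the asymptotic speed is expressed through the spectrum of a block of the generator in \cite{TLCV12}. Benoist, Pellegrini and Ticozzi \cite{BPT17} showed that in finite dimensions an attractive subspace is exponentially attractive and has a strict linear Lyapunov function. Thus it is already known that each finite-level system satisfying Condition DS converges at \emph{some} exponential rate. These results do not bound that rate, or the prefactor, in terms of $c$. On the side of operator inequalities, Pan and Nguyen \cite{PN17} extended the scalability condition of \cite{PUJ} for commuting projections, and Emzir, Woolley and Petersen \cite{EWP} proved a Lyapunov criterion and an invariance principle. Van Luijk \cite{vL} studied the maximal output energy under an upper bound on $\G(V)$, and also used operator monotone functions of the energy. We know of no earlier rate derived from Condition DS alone.

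This paper strengthens the theorem of \cite{PUJ} in two ways. Normalize $\|V\|\le1$. First, we replace its sufficient conditions by a necessary and sufficient one. The bounds $\G(V)\le\beta(V)$ and $\D(V)\ge\varphi(V)$ guarantee stability of all finite-level systems if and only if $\beta\le\varphi$ and the two functions have no common positive zero (Theorem~\ref{thm:iff}). So $V$ need not be a Lyapunov operator. Second, we find the exact worst-case decay law for $\beta(x)=-ax$ and $\varphi(x)=cx+dx^2$, over the whole range of stability (Theorem~\ref{thm:exact}). Under Condition DS, the supremum of the mean energy at time $t$ equals $e^{-ct/4}$. The upper bounds also hold in infinite dimensions and for time-dependent generators.

The upper bounds use a concave function of $V$ as a Lyapunov operator. The idea that concavity turns noise into decay is classical in stochastic stability \cite{Khas}, and has been applied to monitored quantum systems, for example in \cite{CSR20}. Here the function is a time-dependent M\"obius transformation. The matching lower bounds come from a synthesis of coherent couplings that dissipate as slowly as the inequalities permit. Coherence is essential: for classical Markov chains, Condition DS gives a rate of at least $c/2$.

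Section~\ref{sec:np} fixes the model. Section~\ref{sec:ls} contains the stability criterion and the decay laws, and Section~\ref{sec:scal} applies them to large-scale systems. The slowest couplings are constructed in Section~\ref{sec:syn}. Section~\ref{sec:conc} concludes, and all proofs are collected in the Appendix, Section~\ref{sec:app}.

\section{Notations and preliminaries}\label{sec:np}

\subsection{Open quantum systems}

A \emph{system} consists of a separable Hilbert space, a bounded Hamiltonian $H$ and finitely many bounded coupling operators $L_k$. Its generator is
\[
\G(X)=-i[X,H]+\sum_k\Big(L_k^\dagger XL_k-\tfrac12L_k^\dagger L_kX-\tfrac12XL_k^\dagger L_k\Big).
\]
We write $\av X_\rho=\tr(X\rho)$ and $\av X_t=\av X_{\rho_t}$, where the state $\rho_t$ evolves by $\frac{\dd}{\dd t}\av X_t=\av{\G(X)}_t$. Scalars stand for multiples of the identity. The operators $H$ and $L_k$ may be piecewise norm-continuous functions of time, in which case all inequalities are required at each time. A system is called \emph{finite-level} if its dimension is finite and its generator does not depend on time.

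Direct expansion gives Lindblad's identity \cite{Lind76}
\begin{equation}\label{eq:prod}
\G(X^\dagger Y)-\G(X^\dagger)Y-X^\dagger\G(Y)=\sum_k[X,L_k]^\dagger[Y,L_k].
\end{equation}
Its value at $Y=X$ is the dissipation functional $\D(X)\ge0$.

\subsection{Lyapunov operators and comparison functions}

As in \cite{PUJ}, $V\succeq0$ means that $V$ is positive semidefinite and has the eigenvalue $0$. Such a $V$ is a \emph{Lyapunov operator} if $\G(V)\le0$, and is \emph{asymptotically ground-state stable} if $\av V_t\to0$ for every initial state. We denote by $Q$ the projection onto $(\ker V)^\perp$. The result to be improved is the following.

\begin{prop}[{\cite[Section 3]{PUJ}}]\label{prop:PUJ}
Let $V$ be a Lyapunov operator of a finite-level system with $[V,H]=0$, and let $c>0$. Each of the inequalities $\G(V)\le-cV$, $\D(V)\ge cV$ and $\D(V)\ge cV^2$ implies that $V$ is asymptotically ground-state stable.
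\end{prop}

All three hypotheses have a common form. Throughout, $\beta$ and $\varphi$ are continuous real functions on $[0,1]$ with $\varphi\ge0$ and $\beta(0)=\varphi(0)=0$.

\medskip\noindent\textbf{Condition $(\beta,\varphi)$ } An observable $V$ satisfies this condition if $V\succeq0$, $V\le1$ and
\[
\G(V)\le\beta(V),\qquad \D(V)\ge\varphi(V).
\]

Condition ES is $(-cx,0)$ and Condition DS is $(0,cx)$. We do not assume $[V,H]=0$. The bound $V\le1$ is only a choice of units. If $V\le M$, apply the results to $V/M$ and the functions $\beta(Mx)/M$ and $\varphi(Mx)/M^2$. In Condition DS this replaces $c$ by $c/M$.

\begin{defn}
For $0<v\le1$ and $t\ge0$, the \emph{decay law} $\Phi(v,t)$ of Condition $(\beta,\varphi)$ is the supremum of $\av V_t$ over all systems and observables satisfying the condition, and all initial states with $\av V_0\le v$.
\end{defn}

Thus $\Phi$ is the best bound on the mean energy that the condition can certify.

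\section{Lyapunov stability of the ground states}\label{sec:ls}

\subsection{A necessary and sufficient condition}

For $0\le u<1$ and $0\le x\le1$, put
\[
S=S(x,u)=1-u+ux,\qquad f_u(x)=\frac{x}{S}.
\]
The function $f_u$ is increasing and concave, and $x\le f_u(x)\le1$. We also set $f_1(x)=1$ for $x>0$. The next identity is an elementary instance of the functional quantum It\^o formula; compare \cite{VS}.

\begin{lem}\label{lem:res}
Let $0\le V\le1$ and $0\le u<1$. Put $R_u=(1-u+uV)^{-1}$ and $C_k=[V,L_k]$. Then
\begin{align}
\G(f_u(V))&=(1-u)R_u\Big(\G(V)-u\sum_kC_k^\dagger R_uC_k\Big)R_u\label{eq:resid}\\
&\le(1-u)R_u\big(\G(V)-u\D(V)\big)R_u.\label{eq:resineq}
\end{align}
\end{lem}

The dissipation functional therefore acts as an additional negative drift. The first theorem shows that it compensates a positive drift of up to its own size, and no more.

\begin{thm}\label{thm:iff}
The following statements are equivalent.
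\begin{enumerate}[(i)]
\item In every finite-level system, every $V$ satisfying Condition $(\beta,\varphi)$ is asymptotically ground-state stable.
\item $\beta\le\varphi$ on $[0,1]$, and $\beta$ and $\varphi$ have no common zero in $(0,1]$.
\end{enumerate}
If (ii) fails, there is a counterexample with at most three levels, one coupling operator and $H=0$.
\end{thm}

Theorem~\ref{thm:iff} contains all three cases of Proposition~\ref{prop:PUJ}. It shows, for example, that $\G(V)\le0$ in Condition DS can be relaxed to $\G(V)\le cV$, but not to $\G(V)\le c'V$ for any $c'>c$.

\subsection{The optimal decay law}

Now consider the family
\begin{equation}\label{eq:family}
\beta(x)=-ax,\qquad\varphi(x)=cx+dx^2,\qquad c,d\ge0,\quad c+d>0,\quad a\ge-c.
\end{equation}
By Theorem~\ref{thm:iff}, $a\ge-c$ is exactly the range of stability. The omitted case $c=d=0$, $a>0$ is Condition ES, where $\Phi(v,t)=ve^{-at}$ is attained by a decaying qubit. Define
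\[
g(u)=(1-u)\big(a+(c+d)u\big),\qquad b(u)=u(1-u)\big(a-d+(c+d)u\big).
\]

\begin{lem}\label{lem:moving}
Let $V$ satisfy Condition $(\beta,\varphi)$ with the data \eqref{eq:family}. Let $u:[0,T]\to[0,1)$ be continuous and piecewise $C^1$, with $\dot u\le b(u)$. Then
\[
\av V_T\le\av{f_{u(T)}(V)}_T\le f_{u(0)}\big(\av V_0\big)\exp\Big(-\int_0^Tg(u(t))\,\dd t\Big).
\]
\end{lem}

The concave quadratic $g$ has its maximum at
\[
u_*=\frac{c+d-a}{2(c+d)}\le1 .
\]
For $w\in[0,1]$, let $u_w$ be the solution of $\dot u=b(u)$, $u(0)=w$, with one modification: if $b(u_*)>0$, the solution is stopped when it reaches $u_*$ and stays there. The main result says that these paths give the exact answer.

\begin{thm}\label{thm:exact}
For the data \eqref{eq:family}, all $0<v\le1$ and all $T\ge0$,
\begin{equation}\label{eq:exact}
\Phi(v,T)=\min_{0\le w\le1}\ \frac{v}{1-w+wv}\,\exp\Big(-\int_0^Tg(u_w(t))\,\dd t\Big).
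\end{equation}
The supremum defining $\Phi$ is unchanged if it is restricted to finite-level systems with $H=0$ and a single coupling operator.
\end{thm}

When the initial state is unrestricted, the minimum has a closed form in the two principal cases.

\begin{cor}\label{cor:closed}\mbox{}
\begin{enumerate}[(i)]
\item If $d=0$, then $\Phi(1,t)=e^{-\gamma t}$, where
\[
\gamma=\frac{(a+c)^2}{4c}\quad\text{for }|a|\le c,\qquad\gamma=a\quad\text{for }a\ge c.
\]
\item If $a=c=0$, then $\Phi(1,t)$ is the solution $E\in(0,1]$ of $\ E^{-1}-E-2\ln E=td$.
\end{enumerate}
\end{cor}

In the original units, Condition DS therefore gives the optimal bound
\begin{equation}\label{eq:DS}
\av V_t\le\|V\|\exp\Big(-\frac{ct}{4\|V\|}\Big).
\end{equation}
At the endpoint $a=-c$, $d=0$, every finite-level system is stable by Theorem~\ref{thm:iff}, yet $\Phi(1,t)=1$ for all $t$. Stability holds there without any uniform speed.

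For state preparation, the quantity of interest is often the population $\av Q_t$ outside the ground space. Its worst-case settling time is determined to within an additive $1/c$.

\begin{cor}\label{cor:time}
Let $0<\Delta,\epsilon<1$. Let $T(\Delta,\epsilon)$ be the least time after which $\av Q_t\le\epsilon$ for all initial states, all systems and all $V\ge\Delta Q$ satisfying Condition $(0,cx)$, $c>0$. Then
\[
\ln\frac1\Delta+4\ln\frac1\epsilon\ \le\ c\,T(\Delta,\epsilon)\ \le\ \ln\frac1\Delta+4\ln\frac1\epsilon+1 .
\]
\end{cor}

The same methods cover every power of $V$, with the sharp leading constant.

\begin{thm}\label{thm:power}
Consider Condition $(0,cx^p)$ with $c,p>0$. If $p\le1$, then $\Phi(1,t)=e^{-ct/4}$. If $p>1$, then
\[
\Phi(1,t)=(1+o(1))\big((p-1)ct\big)^{-1/(p-1)}\qquad\text{as }t\to\infty.
\]
\end{thm}

Two examples illustrate \eqref{eq:DS}.

\begin{exmp}
The three-level system in \cite[Section 3]{PUJ} has $V=\diag(0,1,2)$, $\G(V)=\diag(0,0,-1)$ and $\D(V)=\diag(0,2,1)$. It violates Condition ES, and is presented there as a case of non-exponential convergence. However, Condition DS holds with $c=1/2$, so \eqref{eq:DS} gives $\av V_t\le2e^{-t/16}$.
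\end{exmp}

\begin{exmp}\label{ex:qutrit}
Three levels suffice to show that \eqref{eq:DS} is optimal. For $0<y<1$, take $H=0$ and
\[
V=\begin{pmatrix}0&0&0\\0&y&0\\0&0&1\end{pmatrix},\qquad
L=\frac1{1-y}\begin{pmatrix}0&\sqrt2&-\sqrt{2y}\\0&\sqrt y&1\\0&\sqrt y&1\end{pmatrix}.
\]
With $\zeta=(0,\sqrt y,-1)^T$, matrix multiplication gives
\[
\G(V)=-\frac{1+y}{(1-y)^2}\,\zeta\zeta^\dagger,\qquad
\D(V)=V+\frac{2y}{(1-y)^2}\,\zeta\zeta^\dagger .
\]
So Condition DS holds with $c=1$. The operator $L^\dagger L$ is a multiple of $Q$, and the range of $QL$ is spanned by $\psi=(0,1,1)^T/\sqrt2$. Starting from $\psi$, the block $Q\rho_tQ$ therefore stays proportional to $\psi\psi^\dagger$ and decays at the rate $\|(1-Q)L\psi\|^2=(1+\sqrt y)^{-2}$. Hence
\[
\av V_t=\frac{1+y}2\exp\Big(-\frac t{(1+\sqrt y)^2}\Big)\longrightarrow e^{-t/4}\qquad\text{as }y\uparrow1 .
\]
\end{exmp}

\begin{rem}
The constant $1/4$ is a noncommutative effect. Suppose that Condition $(0,cx)$ holds and $[\G(V),V]=0$. This commutation holds for classical Markov chains and is assumed in \cite[Theorem 8]{Pan14}. Then \eqref{eq:prod} gives
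\[
\G(2V-V^2)=2(1-V)\G(V)-\D(V)\le-cV\le-\tfrac c2(2V-V^2),
\]
so the rate is at least $c/2$.
\end{rem}

\section{Scalability of the decay estimates}\label{sec:scal}

Let $W=\sum_{\lambda=1}^NW_\lambda$, where $W_\lambda\succeq0$ and $W_\lambda\le1$. The terms need not commute or be projections. Both $\G$ and $\D$ refer to the full system. Applying \eqref{eq:DS} to $W$ itself would divide the rate by $\|W\|$. Transforming each term separately avoids this loss.

\begin{thm}\label{thm:scal}\mbox{}
\begin{enumerate}[(i)]
\item Suppose that every $W_\lambda$ satisfies Condition $(\beta,\varphi)$ with the data \eqref{eq:family}, and that $\av W_0\le Nv$ with $0<v\le1$. Then $\av W_t\le N\Phi(v,t)$. This bound is optimal for all $N$, $v$ and $t$.
\item Suppose that $\D(W_\lambda)\ge cW_\lambda$ and $\G(W_\lambda)\le\sum_\nu J_{\lambda\nu}W_\nu$ for every $\lambda$, where $c>0$, $J_{\lambda\nu}\ge0$, and all row and column sums of $(J_{\lambda\nu})$ are at most $J$. Then
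\[
\av W_t\le2\av W_0\,e^{-(c/4-5J)t}.
\]
\end{enumerate}
\end{thm}

In \cite[Section 4.1]{PUJ}, each $W_\lambda$ satisfies Condition DS for one channel, and the scalability condition requires the remaining channels to contribute at most $0$ to $\G(W_\lambda)$. Part (i) then applies with $a=d=0$, and the worst-case time to reach $\av W_t\le\epsilon<N$ is exactly $4c^{-1}\ln(N/\epsilon)$. This answers the question of \cite{PUJ} on the scaling of the speed in that setting.

The rate remains independent of $N$ if the remaining channels contribute up to $c'W_\lambda$ with $c'<c$. Part (ii) also lets excited terms heat one another, in the spirit of connective stability \cite{Siljak}. The constant $5$ is not claimed to be optimal.

\section{Synthesis of the slowest dissipation}\label{sec:syn}

This section constructs the systems used for the necessity and optimality statements above. It does not depend on the results of Sections~\ref{sec:ls} and~\ref{sec:scal}.

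\subsection{A single two-level block}

Let $V\succeq0$ act as $A=\diag(y,1)$, $0<y<1$, on a two-dimensional invariant subspace $\mathcal E$. For $y\le x\le1$, the unit vector
\[
e_y(x)=\frac1{\sqrt{1-y}}\big(\sqrt{1-x},\ \sqrt{x-y}\big)^T\in\mathcal E
\]
has mean energy $x$ and energy variance $(x-y)(1-x)$. Given $z\in[y,1]$, put
\[
\chi=e_y(z),\qquad\xi=z^{-1/2}A^{1/2}\chi,\qquad\Pi=\chi\chi^\dagger,\qquad\Pi_\perp=1_{\mathcal E}-\Pi .
\]
Then $\xi$ is a unit vector. Complete it to an orthonormal basis $\xi,\xi_\perp$ of $\mathcal E$.

\begin{lem}\label{lem:block}
Let $\omega\in\ker V$ and $\psi\perp\ker V$ be unit vectors, and let $V$ have mean $m$ and variance $\sigma^2$ in the state $\psi$. Take $H=0$ and
\begin{equation}\label{eq:L}
L=\sqrt r\,\big(\psi\,\xi^\dagger+\omega\,\xi_\perp^\dagger\big),\qquad r>0 .
\end{equation}
Then $\G(V)$ and $\D(V)$ vanish on $\mathcal E^\perp$, and on $\mathcal E$
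\begin{align}
-A^{-1/2}\G(V)A^{-1/2}&=r\Big(1-\frac mz\Big)\Pi+r\,\Pi_\perp,\label{eq:blockG}\\
A^{-1/2}\D(V)A^{-1/2}&\ge\frac{r\sigma^2}z\,\Pi+ry\,\Pi_\perp.\label{eq:blockD}
\end{align}
Moreover,
\begin{equation}\label{eq:loss}
|\xi_\perp^\dagger e_y(x)|^2=\frac{\big(\sqrt{(1-x)(z-y)}-\sqrt{y(1-z)(x-y)}\big)^2}{z(1-y)^2}.
\end{equation}
\end{lem}

For large $r$, only the coefficients of $\Pi$ matter. Indeed, every Hermitian $B$ on $\mathcal E$ satisfies
\begin{equation}\label{eq:young}
B\le(\chi^\dagger B\chi+\eta)\,\Pi+\big(\|B\|+\|B\|^2/\eta\big)\,\Pi_\perp,\qquad\eta>0,
\end{equation}
by Young's inequality applied to its off-diagonal entry.

\subsection{A chain of blocks}

A long chain of such blocks can hold the excited part of the state near a prescribed moving energy $x(t)$, while probability leaks slowly into the ground space.

\begin{prop}\label{prop:chain}
Let $\beta(x)=-ax$ with $a\in\mathbb R$, and let $\varphi(x)=x\kappa(x)$, where $\kappa$ is positive and $C^1$ on $(0,1]$. Let $u:[0,T]\to[0,1]$ be piecewise continuous, and let $x:[0,T]\to(0,1]$ solve
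\begin{equation}\label{eq:x}
\dot x=F(x,u):=-ax+\kappa(x)\big((1-u)^2-u^2x\big).
\end{equation}
Put
\begin{equation}\label{eq:q}
q(t)=\exp\Big(-\int_0^t\frac{\kappa(x)(1-u)^2}{x}\,\dd t'\Big).
\end{equation}
Then there is a sequence of finite-level systems satisfying Condition $(\beta,\varphi)$, each with $H=0$, one coupling operator and $\av V_0\le x(0)$, along which
\[
\av Q_T\to q(T),\qquad\av V_T\to q(T)\,x(T),
\]
and the least positive eigenvalue of $V$ tends to $\min_{[0,T]}x$.
\end{prop}

\section{Conclusion}\label{sec:conc}

We have characterized the bounds $\G(V)\le\beta(V)$, $\D(V)\ge\varphi(V)$ that guarantee ground-state stability of finite-level systems. For a family containing the stability conditions of \cite{PUJ}, we have also computed the exact worst-case decay. Condition DS turns out to be a quantitative certificate with optimal rate $c/(4\|V\|)$, and this rate survives aggregation when the condition holds term by term. The exact decay law for general comparison functions is not determined here, and unbounded observables and couplings are not treated. The extremal systems use strong couplings between nearly degenerate levels, so better constants may be available when the coupling strengths are bounded.

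\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:res}}

The case $u=0$ is trivial, so let $u>0$ and write $R=R_u$. We have $[R^{-1},L_k]=uC_k$ and $[R,L_k]=-uRC_kR$. Since $\G(1)=0$, identity \eqref{eq:prod} with $X=R^{-1}$ and $Y=R$ gives
\[
\G(R)=-uR\,\G(V)R+u^2\sum_kRC_k^\dagger RC_kR .
\]
Now \eqref{eq:resid} follows from $uf_u(V)=1-(1-u)R$, and \eqref{eq:resineq} follows from $R\ge1$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

\emph{Sufficiency.} Assume (ii), and suppose that some $V$ satisfying the condition is not stable.

We first find an invariant state supported in $(\ker V)^\perp$. This step is standard; compare \cite{TV09}. The spectrum of $V$ is finite and $\beta(0)=0$, so $\G(V)\le CV$ for some $C$, and $e^{t\G}(V)\le e^{Ct}V$. Since $Q$ is bounded by a multiple of $V$, the positive contraction $e^{t\G}(Q)$ vanishes on $\ker V$. Hence $e^{t\G}(Q)\le Q$. By the semigroup property, $e^{t\G}(Q)$ decreases to a limit $Y$ with $0\le Y\le Q$ and $\G(Y)=0$. As $V\le Q$ is not stable, $Y\ne0$. Start from a state with $\av Y_0=\|Y\|$, and let $\rho$ be a limit point of its time averages. Then $\rho$ is invariant and $\av Y_\rho=\|Y\|$, so its support $\mathcal K$ lies in $(\ker V)^\perp$. For $\zeta\perp\mathcal K$ we have $0=\av{\G(\zeta\zeta^\dagger)}_\rho=\sum_k\zeta^\dagger L_k\rho L_k^\dagger\zeta$. Thus $L_k\mathcal K\subset\mathcal K$ for all $k$.

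Let $V^{-1}$ denote the inverse on $(\ker V)^\perp$. The mean of \eqref{eq:resid} in the state $\rho$ is zero. Divide it by $1-u$, use $R_u\ge R_{1/2}$ for $u\ge1/2$, and let $u\uparrow1$. Since $R_u\rho R_u\to V^{-1}\rho V^{-1}$, we obtain $\tr(V^{-1}\rho V^{-1}Z)\le0$, where
\begin{align*}
Z&=\sum_kC_k^\dagger R_{1/2}C_k-\G(V)\\
&=\sum_kC_k^\dagger(R_{1/2}-1)C_k+\big(\D(V)-\varphi(V)\big)+(\varphi-\beta)(V)+\big(\beta(V)-\G(V)\big).
\end{align*}
All four terms are positive semidefinite. Hence each of them annihilates $V^{-1}\psi$ for every $\psi\in\mathcal K$.

Let $P$ be the projection onto $\ker(1-V)=\ker(R_{1/2}-1)$, possibly zero. The first term shows that $C_kV^{-1}\psi=PC_kV^{-1}\psi$. Since $C_k^\dagger P=(1-V)L_k^\dagger P$, the second term then gives
\begin{equation}\label{eq:key}
\varphi(V)V^{-1}\psi=\D(V)V^{-1}\psi=(1-V)\sum_kL_k^\dagger PC_kV^{-1}\psi .
\end{equation}
The third term shows that $\psi$ is a combination of eigenvectors of $V$ with eigenvalues $x>0$ at which $\varphi(x)=\beta(x)$. By (ii), $\varphi(x)>0$ at these eigenvalues. Applying $P$ to \eqref{eq:key} gives $\varphi(1)P\psi=0$, and therefore $P\psi=0$. This holds for every vector of $\mathcal K$, so also $PL_k\psi=0$.

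Finally, take $\psi\ne0$ and pair \eqref{eq:key} with $(1-V)^{-1}\psi$, where the inverse is taken on $\ker P$:
\[
\psi^\dagger\frac{\varphi(V)}{V(1-V)}\,\psi=\sum_k(PL_k\psi)^\dagger C_kV^{-1}\psi=0 .
\]
The left side is strictly positive, which is a contradiction.

\emph{Necessity.} If $\beta(y)=\varphi(y)=0$ for some $y>0$, take $V=\diag(0,y)$ and $H=L=0$.

Otherwise $\beta(y)>\varphi(y)$ for some $y$, and by continuity we may assume $0<y<1$. Fix $\nu$ with $\varphi(y)/y<\nu<\beta(y)/y$. Take $V=\diag(0,y,1)$ and $z\in(y,1)$, and apply Lemma~\ref{lem:block} with $\psi=\xi$. With $s=(z-y)(1-z)$, the mean and variance in this state are $m=z+s/z$ and $\sigma^2=ys/z^2$. Choose $r=\nu z^2/s$. The right sides of \eqref{eq:blockG} and \eqref{eq:blockD} become
\[
-\nu\,\Pi+r\,\Pi_\perp\qquad\text{and}\qquad\frac{\nu y}z\,\Pi+ry\,\Pi_\perp .
\]
As $z\downarrow y$, we have $r\to\infty$, and $\chi$ tends to the eigenvector with eigenvalue $y$. Apply \eqref{eq:young}, with a small fixed $\eta$, to $B=-A^{-1}\beta(A)$ and to $B=A^{-1}\varphi(A)$. It shows that Condition $(\beta,\varphi)$ holds for $z$ close to $y$. But $L\xi=\sqrt r\,\xi$ and $L^\dagger L\xi=r\xi$, so $\xi\xi^\dagger$ is an invariant state of positive energy. \qed

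\subsection{Proof of Lemma \ref{lem:moving}}

Put $\kappa(x)=c+dx$ and $\mu=(1-x)/S$. Then
\begin{equation}\label{eq:id}
b(u)\,\mu+g(u)=\frac{(1-u)\big(a+u\kappa(x)\big)}{S}.
\end{equation}
Indeed, after multiplication by $S$ both sides are affine in $x$, and they agree at $x=0$ and $x=1$. Also $\partial_uf_u=\mu f_u\ge0$. By \eqref{eq:resineq}, the derivative of $\av{f_{u(t)}(V)}_t$ is at most the mean of the following function of $V$:
\[
\Big(\dot u\,\mu-\frac{(1-u)(a+u\kappa)}S\Big)f_u=\big((\dot u-b(u))\mu-g(u)\big)f_u\le-g(u)f_u .
\]
Integrate this differential inequality. Then use $V\le f_u(V)$ at time $T$ and Jensen's inequality at time $0$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

For $w<1$, the path $u_w$ stays in $[0,1)$ and satisfies $\dot u_w\le b(u_w)$. By Lemma~\ref{lem:moving}, the expression in \eqref{eq:exact} is an upper bound for $\Phi(v,T)$. For $w=1$ it equals $1$, which is also an upper bound. It remains to find one $w$ whose bound is approached by the systems of Proposition~\ref{prop:chain}. We use the shooting method of optimal control.

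\emph{Step 1: choice of $w$.} Let $\mu_w$ solve the linear equation
\begin{equation}\label{eq:costate}
\dot\mu=-g'(u_w)-b'(u_w)\mu,\qquad\mu(0)=\frac{1-v}{1-w+wv}\ge0 .
\end{equation}
We claim that for some $w$,
\begin{equation}\label{eq:slack}
\mu_w\ge0\text{ on }[0,T],\qquad\mu_w=0\text{ while $u_w$ is stopped},\qquad u_w(T)\mu_w(T)=0 .
\end{equation}
The function $\hat\mu_w(t)=\mu_w(t)\exp\int_0^tb'(u_w)$ has the sign of $\mu_w$. Its derivative has the sign of $-g'(u_w)$, which is that of $u_w-u_*$.

For $w=0$ we have $u_0\equiv0$, so $\hat\mu_0$ is monotone. If $\mu_0(T)\ge0$, then \eqref{eq:slack} holds with $w=0$. Assume now that $\mu_0(T)<0$, which forces $u_*>0$. There are two cases.

Suppose $b(u_*)>0$. For $w\in[0,u_*]$, let $\tau(w)$ be the minimum of $T$ and the time at which $u_w$ reaches $u_*$. This is continuous in $w$, because the unstopped solution crosses $u_*$ transversally. The continuous function $\mu_w(\tau(w))$ is negative at $w=0$ and nonnegative at $w=u_*$, so it vanishes at some $w$. For this $w$, the function $\hat\mu_w$ is nonincreasing on $[0,\tau(w)]$, hence nonnegative there. Afterwards $\mu_w=0$, because $g'(u_*)=0$.

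Suppose $b(u_*)\le0$, so that there is no stopping. Since $u_1\equiv1\ge u_*$, we have $\mu_1(T)\ge0$. By continuity, $\mu_w(T)=0$ for some $w$. The set $\{u\le u_*\}$ is forward invariant, so $\hat\mu_w$ is first nondecreasing and then nonincreasing, where either phase may be empty. It is nonnegative at both endpoints, hence throughout. This proves \eqref{eq:slack}.

\emph{Step 2: the extremal energy path.} Write $u=u_w$ and $\mu=\mu_w$, and define
\[
x=1-\frac{\mu}{1+u\mu}\le1 .
\]
Then $x(0)=v$, $S=1/(1+u\mu)>0$ and $\mu=(1-x)/S$, in agreement with the notation of \eqref{eq:id}. Differentiating \eqref{eq:id} in $u$ at fixed $x$ gives
\[
b'(u)\mu+b(u)\,\partial_u\mu+g'(u)=\frac{F(x,u)}{S^2},
\]
with $F$ as in \eqref{eq:x}. Also $\partial_x\mu=-1/S^2$. While $\dot u=b(u)$, we therefore have $\dot\mu=b(u)\partial_u\mu-\dot x/S^2$, and \eqref{eq:costate} becomes $\dot x=F(x,u)$. While $u$ is stopped, $x=1$ and $F(1,u_*)=g'(u_*)=0$. So $x$ solves \eqref{eq:x} on all of $[0,T]$. It stays positive, because $F(x,u)\ge-(|a|+c+d)x$ for $0\le x\le1$.

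\emph{Step 3: equality.} Let $q$ be given by \eqref{eq:q}. Using $F=-x(a+u\kappa)+\kappa(1-u)S$, then \eqref{eq:id}, then \eqref{eq:slack}, we find
\begin{align*}
\frac{\dd}{\dd t}\ln\big(qf_u(x)\big)&=-\frac{\kappa(1-u)^2}x+\frac{1-u}{xS}F+\mu\dot u\\
&=-\frac{(1-u)(a+u\kappa)}S+\mu\dot u=-g(u)+\mu\big(\dot u-b(u)\big)=-g(u).
\end{align*}
At time $T$ either $u=0$ or $x=1$, and in both cases $f_u(x)=x$. Hence
\[
q(T)x(T)=f_w(v)\exp\Big(-\int_0^Tg(u_w(t))\,\dd t\Big).
\]
By Proposition~\ref{prop:chain}, this value is approached by systems of the required kind. \qed

\subsection{Proof of Corollaries \ref{cor:closed} and \ref{cor:time}}

Note that $f_w(1)=1$ for all $w$.

\emph{Corollary \ref{cor:closed}(i).} Here $\gamma=\max_{[0,1]}g$, so \eqref{eq:exact} is at least $e^{-\gamma t}$. If $a\ge c$, equality holds for $w=0$. If $|a|\le c$, then $u_*\in[0,1]$ and $b(u_*)=u_*(1-u_*)(a+c)/2\ge0$. The path starting at $w=u_*$ is then constant and gives equality.

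\emph{Corollary \ref{cor:closed}(ii).} Here $g(u)=u(1-u)d$ and $b(u)=-u(1-u)^2d$. Let $t>0$. The values $w=0,1$ give $1$, so the minimum is attained in $(0,1)$. All the paths with $0<w<1$ are time translates of one strictly decreasing solution. Stationarity under translation gives $g(u(0))=g(u(t))$, that is, $u(0)+u(t)=1$. Thus $r=u/(1-u)$ satisfies $r(t)=E$ and $r(0)=1/E$ for some $E<1$. Along the path, $r+\ln r$ has derivative $-d$, and $\ln(1+r)$ has derivative $-g(u)$. The first fact gives the equation for $E$. The second gives $\Phi(1,t)=(1+E)/(1+1/E)=E$.

\emph{Corollary \ref{cor:time}, upper bound.} Here $g(u)=cu(1-u)$ and $b(u)=ug(u)$. In Lemma~\ref{lem:moving}, keep $u=1/2$ for a time $t_1$, and then follow $\dot u=b(u)$ up to $\bar u=1/(1+\Delta)$. In the second phase $s=1/u-1$ obeys $\dot s=-cs/(1+s)$ and moves from $1$ to $\Delta$. This takes the time $(1-\Delta-\ln\Delta)/c$ and contributes $\ln(2\bar u)$ to $\int g$. Since $f_{\bar u}(V)\ge f_{\bar u}(\Delta)Q=Q/(2\bar u)$, the lemma gives $\av Q\le e^{-ct_1/4}$ at the final time. This is at most $\epsilon$ whenever $ct_1\ge4\ln(1/\epsilon)$.

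\emph{Corollary \ref{cor:time}, lower bound.} Let $0<ct_1<4\ln(1/\epsilon)$ and $0<ct_2<\ln(1/\Delta)$. Apply Proposition~\ref{prop:chain} with $x(0)=1$, taking $u=1/2$ for a time $t_1$ and then $u=1$ for a time $t_2$. In the first phase $x=1$, and in the second $q$ is constant and $\dot x=-cx$. Thus $q(t_1+t_2)=e^{-ct_1/4}>\epsilon$ and $\min x=e^{-ct_2}>\Delta$. Hence $T(\Delta,\epsilon)\ge t_1+t_2$. \qed

\subsection{Proof of Theorem \ref{thm:power}}

Let $p\le1$. The upper bound follows from $V^p\ge V$ and Corollary~\ref{cor:closed}. The lower bound is Proposition~\ref{prop:chain} with $x\equiv1$ and $u\equiv1/2$.

Let $p>1$. Proposition~\ref{prop:chain} with $x(0)=1$ and $u\equiv1$ has $q\equiv1$ and $\dot x=-cx^p$. So $\Phi(1,t)\ge(1+(p-1)ct)^{-1/(p-1)}$.

For the upper bound, fix $u\in(0,1)$. Put $k(x)=(1-u)f_u(x)\le x$ and $m(x)=ucx^pk'(x)$. By \eqref{eq:resineq}, the function $K(t)=\av{k(V)}_t$ satisfies $\dot K\le-\av{m(V)}_t$. Since $k'(0)=1$, there is $x_0\in(0,1)$ with $k'\ge u$ on $[0,x_0]$. On $[x_0,1]$ we have $m\ge m_0$ for some $m_0>0$.

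Let $\Psi$ be the convex increasing function that equals $u^2cx^p$ on $[0,\delta]$ and continues along its tangent line. Choose $\delta>0$ so small that $\Psi(1)\le m_0$. Checking $[0,x_0]$ and $[x_0,1]$ separately gives
\[
\Psi(k(x))\le m(x),\qquad ux\le k(x)+m(x)/m_0,\qquad0\le x\le1 .
\]
By the first inequality and Jensen's inequality, $\dot K\le-\Psi(K)$. So $K\le\delta$ from the time $t_0=1/\Psi(\delta)$ on, and
\[
K(t)\le\big((p-1)u^2c(t-t_0)\big)^{-1/(p-1)},\qquad t>t_0 .
\]
Take means in the second inequality and average over $[t-\sqrt t,t]$. Both $\av V_t$ and $K(t)$ are nonincreasing, and the integral of $\av{m(V)}$ over this interval is at most $K(t-\sqrt t)$. Hence
\[
u\av V_t\le\Big(1+\frac1{m_0\sqrt t}\Big)K\big(t-\sqrt t\big).
\]
No constant depends on the system. Let $t\to\infty$ and then $u\uparrow1$. \qed

\subsection{Proof of Theorem \ref{thm:scal}}

(i) For $w<1$, apply Lemma~\ref{lem:moving} with the path $u_w$ to every $W_\lambda$, and sum. By concavity, $\sum_\lambda f_w(\av{W_\lambda}_0)\le Nf_w(v)$. For $w=1$, use $W\le N$. Minimizing over $w$ gives the bound. It is approached by $N$ independent copies of the systems of Theorem~\ref{thm:exact}.

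(ii) Put $X_\lambda=f_{1/2}(W_\lambda)$. Then $W_\lambda\le X_\lambda\le2W_\lambda$ and $X_\lambda\le1$, and the operator $R_{1/2}$ associated with $W_\lambda$ is $2-X_\lambda\ge1$. Since $(2+X_\lambda)W_\nu(2+X_\lambda)\ge0$, we have
\[
\tfrac12(2-X_\lambda)W_\nu(2-X_\lambda)\le4W_\nu+X_\lambda W_\nu X_\lambda\le4X_\nu+X_\lambda .
\]
So \eqref{eq:resineq} gives $\G(X_\lambda)\le\sum_\nu J_{\lambda\nu}(4X_\nu+X_\lambda)-\frac c4X_\lambda$. The sum $X=\sum_\lambda X_\lambda$ therefore satisfies $\G(X)\le-(c/4-5J)X$. Integrate, and use $W\le X\le2W$. \qed

\subsection{Proof of Lemma \ref{lem:block}}

The operators
\[
L^\dagger L=r1_{\mathcal E},\qquad L^\dagger VL=rm\,\xi\xi^\dagger,\qquad L^\dagger V^2L=r(m^2+\sigma^2)\,\xi\xi^\dagger
\]
are supported on $\mathcal E$. Put $\Lambda=(1-m/z)\Pi+\Pi_\perp$. Since $\xi\xi^\dagger=z^{-1}A^{1/2}\Pi A^{1/2}$, we have $A-m\,\xi\xi^\dagger=A^{1/2}\Lambda A^{1/2}$. Now $\G(V)=-r(A-m\,\xi\xi^\dagger)$, which is \eqref{eq:blockG}. Next,
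\begin{align*}
\D(V)&=L^\dagger V^2L-L^\dagger VLV-VL^\dagger VL+VL^\dagger LV\\
&=r\sigma^2\xi\xi^\dagger+r(A-m\,\xi\xi^\dagger)^2
=rA^{1/2}\Big(\frac{\sigma^2}z\Pi+\Lambda A\Lambda\Big)A^{1/2},
\end{align*}
and $\Lambda A\Lambda\ge y\Lambda^2\ge y\Pi_\perp$. This proves \eqref{eq:blockD}. Finally,
\[
\xi=\frac1{\sqrt{z(1-y)}}\big(\sqrt{y(1-z)},\ \sqrt{z-y}\big)^T,
\]
and \eqref{eq:loss} is the squared determinant of the pair $e_y(x),\xi$. \qed

\subsection{Proof of Proposition \ref{prop:chain}}

\emph{Step 1: moving away from the top level.} We have $\partial_uF=-2\kappa S$, which is bounded away from zero along the path because $S\ge x$. So for $\theta<1$ close to $1$, the equation $F(\theta x,\tilde u)=\theta F(x,u)$ has a piecewise continuous real solution $\tilde u(t)$ that tends uniformly to $u(t)$ as $\theta\uparrow1$. The pair $(\theta x,\tilde u)$ solves \eqref{eq:x}. Extend it to $[0,T']$, with $T'$ slightly larger than $T$, by keeping the control constant.

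At the end we let $T'\downarrow T$ and $\theta\uparrow1$ along a diagonal sequence. It is therefore enough to treat a solution of \eqref{eq:x} on $[0,T']$ for which $0<x<1$, the control $u$ is real and piecewise continuous, and $\inf S>0$.

\emph{Step 2: the system.} Let $h=T'/n$ and define
\[
x_j=x(jh),\qquad\sigma_j^2=hx_j\big(\kappa(x_j)+2\sqrt h\big),\qquad y_j=x_j-\frac{\sigma_j^2}{1-x_j},\qquad z_j=\frac{x_{j+1}}{1-ah},
\]
for $0\le j\le n$, except that $z_j$ is defined only for $j<n$. Error terms below are uniform in $j$ as $n\to\infty$. Both $y_j$ and $z_j$ equal $x_j+O(h)$. The definitions and the identity $(1-x)(F+ax)+x\kappa=\kappa S^2$ give
\begin{equation}\label{eq:asym}
\begin{aligned}
(1-x_j)(z_j-y_j)&=\int_{jh}^{(j+1)h}\kappa S^2\,\dd t+o(h),\\
y_j(1-z_j)(x_j-y_j)&=h\kappa(x_j)x_j^2+o(h).
\end{aligned}
\end{equation}
In particular, $0<y_j<z_j<1$ for large $n$.

Let $V$ be the direct sum of the blocks $A_j=\diag(y_j,1)$ on spaces $\mathcal E_j$, $0\le j\le n$, and of the zero operator on a space with orthonormal basis $\omega_0,\dots,\omega_{n+1}$. The vector $\psi_j=e_{y_j}(x_j)\in\mathcal E_j$ has mean energy $x_j$ and variance $\sigma_j^2$. Define $L$ as follows.
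\begin{itemize}
\item On $\mathcal E_j$ with $j<n$, it is given by \eqref{eq:L} with $r=1/h$, $z=z_j$, $\psi=\psi_{j+1}$ and $\omega=\omega_j$.
\item On $\mathcal E_n$, it is $h^{-1/2}$ times an isometry onto the span of $\omega_n$ and $\omega_{n+1}$.
\item On $\ker V$, it is zero.
\end{itemize}
Distinct blocks are mapped into mutually orthogonal subspaces invariant under $V$. So $L^\dagger L=Q/h$, the operators $L^\dagger VL$ and $L^\dagger V^2L$ are block diagonal, and the condition can be checked one block at a time.

\emph{Step 3: the condition.} On $\ker V$ all the operators involved vanish. On $\mathcal E_n$ we have $\G(V)=-A_n/h$ and $\D(V)=A_n^2/h$, which suffices for small $h$.

Let $j<n$. The right side of \eqref{eq:blockG} is $a\Pi+h^{-1}\Pi_\perp\ge a$, so $\G(V)\le-aA_j$. Since $\kappa(x_{j+1})=\kappa(x_j)+O(h)$, the right side of \eqref{eq:blockD} is
\[
\big(\kappa(x_j)+2\sqrt h+O(h)\big)\Pi+\frac{y_j}h\,\Pi_\perp .
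\]
The vector $\chi=e_{y_j}(z_j)$ has weight $O(h)$ on the eigenvalue $1$, so $\chi^\dagger\kappa(A_j)\chi=\kappa(x_j)+O(h)$. By \eqref{eq:young} with $\eta=\sqrt h$, the last displayed operator dominates $\kappa(A_j)$ for small $h$. Thus $\D(V)\ge\varphi(A_j)$.

\emph{Step 4: the dynamics.} Start from $\psi_0$, whose mean energy is $x(0)$. The excited part $\varrho=Q\rho_tQ$ obeys $\dot\varrho=QL\varrho L^\dagger Q-\varrho/h$. We have $QL\psi_n=0$, and for $j<n$,
\[
QL\,\psi_j\psi_j^\dagger\,L^\dagger Q=h^{-1}(1-\ell_j)\,\psi_{j+1}\psi_{j+1}^\dagger,
\]
where $\ell_j$ is \eqref{eq:loss} evaluated at $(x_j,y_j,z_j)$. Therefore
\[
Q\rho_TQ=\sum_{j=0}^np_jq_j\,\psi_j\psi_j^\dagger,\qquad p_j=e^{-T/h}\frac{(T/h)^j}{j!},\qquad q_j=\prod_{i<j}(1-\ell_i).
\]
By \eqref{eq:asym} and $S-x=(1-u)(1-x)$,
\[
\ell_j=h\,\frac{\kappa(x)(S-x)^2}{x(1-x)^2}\bigg|_{t=jh}+o(h)=h\,\frac{\kappa(x)(1-u)^2}x\bigg|_{t=jh}+o(h).
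\]
The only exceptions are the boundedly many intervals that contain a jump of $u$, where $\ell_j=O(h)$. Hence $q_j=q(jh)+o(1)$.

Under the Poisson weights $p_j$, the variable $jh$ has mean $T<T'$ and variance $Th\to0$. Consequently
\[
\av Q_T=\sum_{j\le n}p_jq_j\to q(T),\qquad\av V_T=\sum_{j\le n}p_jq_jx_j\to q(T)x(T).
\]
The least positive eigenvalue of $V$ is $\min_jy_j$, which tends to $\min_{[0,T']}x$. The diagonal sequence of Step~1 completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BPT17} T.~Benoist, C.~Pellegrini and F.~Ticozzi. Exponential stability of subspaces for quantum stochastic master equations. \emph{Ann. Henri Poincar\'e}, 18, 2017. arXiv:1512.00732.

\bibitem{CSR20} G.~Cardona, A.~Sarlette and P.~Rouchon. Exponential stabilization of quantum systems under continuous non-demolition measurements. \emph{Automatica}, 112, 2020. arXiv:1906.07403.

\bibitem{EWP} M.~F. Emzir, M.~J. Woolley and I.~R. Petersen. Stability analysis of quantum systems: a Lyapunov criterion and an invariance principle. arXiv:2008.01534.

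\bibitem{Khas} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, second edition, 2012.

\bibitem{Kraus08} B.~Kraus, H.~P. B\"uchler, S.~Diehl, A.~Kantian, A.~Micheli and P.~Zoller. Preparation of entangled states by quantum Markov processes. \emph{Phys. Rev. A}, 78:042307, 2008.

\bibitem{Lind76} G.~Lindblad. On the generators of quantum dynamical semigroups. \emph{Commun. Math. Phys.}, 48:119--130, 1976.

\bibitem{vL} L.~van Luijk. Energy-limited quantum dynamics. arXiv:2405.10259.

\bibitem{Pan14} Y.~Pan, H.~Amini, Z.~Miao, J.~Gough, V.~Ugrinovskii and M.~R. James. Heisenberg picture approach to the stability of quantum Markov systems. \emph{J. Math. Phys.}, 55:062701, 2014.

\bibitem{PN17} Y.~Pan and T.~Nguyen. Stabilizing quantum states and automatic error correction by dissipation control. arXiv:1509.07254.

\bibitem{PUJ} Y.~Pan, V.~Ugrinovskii and M.~R. James. Ground-state stabilization of quantum finite-level systems by dissipation. \emph{Automatica}, 65:147--159, 2016. Section numbers refer to arXiv:1502.05593.

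\bibitem{Siljak} D.~D. \v{S}iljak. \emph{Large-Scale Dynamic Systems: Stability and Structure}. North-Holland, 1978.

\bibitem{TLCV12} F.~Ticozzi, R.~Lucchese, P.~Cappellaro and L.~Viola. Hamiltonian control of quantum dynamical semigroups: stabilization and convergence speed. \emph{IEEE Trans. Automat. Control}, 57, 2012. arXiv:1101.2452.

\bibitem{TV09} F.~Ticozzi and L.~Viola. Analysis and synthesis of attractive quantum Markovian dynamics. \emph{Automatica}, 45:2002--2009, 2009.

\bibitem{Verstraete09} F.~Verstraete, M.~M. Wolf and J.~I. Cirac. Quantum computation and quantum-state engineering driven by dissipation. \emph{Nature Physics}, 5:633--636, 2009.

\bibitem{VS} G.~F. Vincent-Smith. The It\^o formula for essentially self-adjoint quantum semimartingales. arXiv:math/0012183.

\end{thebibliography}

\end{document}
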